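\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\bd{{\bf d}}
\def\bone{{\bf 1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of crowding for Brownian rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burdzy, Pal and Swanson on the
density of Brownian rods that are pushed into an interval at one end and
removed at the other. One coupling with independent particles gives a lower
bound, uniformly in time. The fixed length of the interval then forces the
matching upper bound.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns \textit{hard Brownian rods}, that is, intervals of a
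small length $\eps$ which diffuse on the line and reflect from one another.
\citet{BPS} showed that when such rods are pumped through $[0,1]$ at a
constant rate, their density approaches a profile which is not linear,
although it would be linear for particles of zero length. We will give a short
and self-contained proof of this result. Its tools are It\^o's formula,
L\'evy's characterization of Brownian motion and Chebyshev's inequality.

Colliding Brownian points go back to \citet{H}, who constructed them by
ordering independent paths. Rods are reduced to points by cutting out the
space that they occupy. \citet{R} used this map to obtain a nonlinear
diffusion equation for rods on the whole line; see \citet{GNP} for its history
and for large deviations. \citet{B} studied a lattice analogue of the pumped
system and proved that, on bounded time intervals, it converges to a weak
solution of a Stefan problem. We know of no proof of the long time result for
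Brownian rods other than the original one.

A second line of work deals with independent particles from which the most
extreme one is repeatedly removed; see \citet{CDGP}, \citet{DFPS} and
\citet{BBNP}. We borrow two ideas from it. One is to run two systems in
ordered pairs, and to find a new partner for a particle whose partner has been
removed, as in \citet{CDGP}. The other is to bound the extreme particle over a
window of time and then compare with killing at a fixed level, as in
\citet{BBNP}. No result of these papers is needed, and no free boundary problem
has to be solved.

We treat both models of \citet{BPS}. In the first, rods pile up in front of a
moving wall. It takes a few lines and serves to introduce the notation. The
second is the pumped system, the subject of the main result,
Theorem~\ref{th:main}. There the rods become independent points killed at a
random barrier, and the barrier is low exactly when the points are many. So a
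point killed too early always has a substitute further to the left. This gives
a lower bound for the number of points, hence an upper bound for the barrier,
and hence an upper bound for the number of points. Section~\ref{sec:disc}
compares this argument with the original one.

\section{Rods ahead of a moving wall}

The first model has $n$ rods of length $\eps=b/n$, where $b>0$ is fixed. They
are driven by independent Brownian motions, and they reflect from each other
and from a wall on their left which advances with speed $c$.

We use the construction of \citet{BPS}. Let $Z^1,\dots,Z^n$ be independent
Brownian motions with drift $-c$, reflected at $0$ and started from their
stationary density $2ce^{-2cz}$. Let $Y^1_t\le\dots\le Y^n_t$ be their ordered
values. Seen from the wall, the rods are
\[
I^j_t=\bigl(Y^j_t+(j-1)\eps,\;Y^j_t+j\eps\bigr).
\]
With $\lambda$ denoting Lebesgue measure, put
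\begin{equation}\label{eq:defs}
\begin{gathered}
\mu_t(z)=\eps\,\#\{j:Y^j_t\le z\},\qquad
M_t(x)=\lambda\Bigl([0,x]\cap\bigcup_j I^j_t\Bigr),\\
\bd_t([x_1,x_2])=\frac{M_t(x_2)-M_t(x_1)}{x_2-x_1}.
\end{gathered}
\end{equation}
The function $M_t$ is nondecreasing and $1$-Lipschitz. The rods with
$Y^j_t\le z$ lie to the left of $z+\mu_t(z)$ and all the others lie to its
right, so
\begin{equation}\label{eq:expand}
M_t\bigl(z+\mu_t(z)\bigr)=\mu_t(z),\qquad z\ge0.
\end{equation}

\begin{theorem}[\citealp{BPS}, Theorem 2.1]\label{th:wall}
Let $p_1,d_1<1$, $d_2>0$ and $0\le x_1<x_2<b<x_3<x_4<\infty$. If $c$ is large
enough, then for all $n\ge1$ and $t\ge0$,
\[
P(\bd_t([x_1,x_2])\ge d_1)\ge p_1,\qquad
P(\bd_t([x_3,x_4])\le d_2)\ge p_1 .
\]
\end{theorem}

In words, a fast wall packs almost all of the mass into $[0,b]$.

\begin{proof}[Proof of Theorem \ref{th:wall}]
The quantity $D=b-M_t(b)$ is both the uncovered length in $[0,b]$ and the
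covered length in $(b,\infty)$. Hence $1-\bd_t([x_1,x_2])\le D/(x_2-x_1)$ and
$\bd_t([x_3,x_4])\le D/(x_4-x_3)$. Since $\mu_t(z)\le b$, \eqref{eq:expand}
gives $M_t(b)\ge M_t(b+z)-z\ge\mu_t(z)-z$. Thus $ED\le z+be^{-2cz}$. Take
$z=c^{-1/2}$ and apply Markov's inequality.
\end{proof}

\section{Rods pumped through an interval}

In the second model the interval $[0,1]$ is initially empty. A solid train of
rods of length $\eps<1$ is fed into it from the left with speed $a>0$, so the
$k$-th rod is fully inside at time $kh$, where $h=\eps/a$. From then on this
rod diffuses with coefficient $\sigma^2>0$ and reflects from its neighbors. It
is removed when its right end reaches $1$.

Again we take the construction of \citet{BPS} as the formal definition, except
that we number the rods from the left. Consider Brownian motion with drift,
reflected at $0$,
\begin{equation}\label{eq:sde}
dZ_t=\sigma\,dB_t-a\,dt+dL_t,\qquad Z_t\ge0,
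\end{equation}
where $L$ is continuous, nondecreasing, and grows only when $Z=0$. This
equation is \emph{monotone}: two solutions driven by the same $B$ coincide once
they meet, so they never change order.

Let $B^1,B^2,\dots$ be independent Brownian motions. \emph{Point} $k$ is born
at $0$ at time $kh$ and follows the solution $Z^k$ of \eqref{eq:sde} driven by
$B^k$. It is killed when it hits the \emph{barrier}
\[
\beta_t=1-at+\eps\,\#\{\text{points killed by time }t\}.
\]
Points are killed one at a time, with ties broken by label, and the path $Z^k$
remains defined after the killing. Let $N_t$ be the number of living points and
let $r_t=at-\eps\lfloor t/h\rfloor\in[0,\eps)$. Then
\begin{equation}\label{eq:barrier}
\beta_t=1-r_t-\eps N_t ,
\end{equation}
and the living points lie in $[0,\beta_t)$. If $Y^1_t\le\dots\le Y^{N_t}_t$ are
their positions, the rods are
\[
I^j_t=\bigl(r_t+Y^j_t+(j-1)\eps,\;r_t+Y^j_t+j\eps\bigr),\qquad 1\le j\le N_t .
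\]
By \eqref{eq:barrier}, a point hits the barrier exactly when the rightmost rod
reaches $1$. We define $\mu_t$, $M_t$ and $\bd_t$ by \eqref{eq:defs}, and note
that $\mu_t(1)=\eps N_t\le1$. Finally, let
\[
\theta=\frac{2a}{\sigma^2},\qquad
\rho(x)=\frac{1-x}{1-x+\sigma^2/(2a)}=\frac{\theta(1-x)}{1+\theta(1-x)} .
\]

\begin{theorem}[\citealp{BPS}, Theorem 3.1]\label{th:main}
Let $0<x_1<x_2<1$, $p_1<1$ and $a,\sigma,c_0>0$. One can find $t_0<\infty$ and
$\eps_0>0$ such that
\[
P\bigl(\rho(x_2)-c_0\le\bd_t([x_1,x_2])\le\rho(x_1)+c_0\bigr)\ge p_1
\]
for all $t\ge t_0$ and all $\eps\in(0,\eps_0)$.
\end{theorem}

So the rods cover a fraction of about $\rho(x)$ of the space near $x$, however
large $t$ is in comparison with $1/\eps$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Unless stated otherwise, limits are taken as $t\to\infty$ and $\eps\to0$
jointly, with no relation between the two. We will show that
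\begin{equation}\label{eq:goal}
E\Bigl|M_t(x)-\int_0^x\rho(y)\,dy\Bigr|\to0,\qquad 0<x<1 .
\end{equation}
The theorem follows by Markov's inequality, because $\rho$ is decreasing.

\medskip\noindent\emph{Step 1: a fixed barrier.}
For $v,z\in(0,1]$ let
\[
\mu^v_t(z)=\eps\,\#\{k\le t/h:\ Z^k_t\le z,\ Z^k<v\text{ on }[kh,t]\},\qquad
F_v(z)=\int_0^{z\wedge v}\bigl(e^{\theta(v-y)}-1\bigr)\,dy .
\]
Let $Z$ solve \eqref{eq:sde} with $Z_0=0$, let $\tau_v$ be its hitting time of
$v$, and put $p(s)=P(Z_s\le z,\ \tau_v>s)$. The function $f(x)=F_x(z)$ is $C^1$
and piecewise $C^2$, with $f(0)=f'(0)=0$ and
$\frac{\sigma^2}2f''-af'=a\bone_{[0,z]}$. By It\^o's formula,
$Ef(Z_{u\wedge\tau_v})=a\int_0^up(s)\,ds$. The case $z=v$ shows that
$E\tau_v<\infty$, and letting $u\to\infty$ gives
$a\int_0^\infty p(s)\,ds=F_v(z)$.

Since $Z$ starts from the lowest state, the Markov property and monotonicity
show that $p$ is nonincreasing. So the Riemann sum
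$E\mu^v_t(z)=ah\sum_{k\le t/h}p(t-kh)$ is within $ah=\eps$ of
$a\int_0^tp(s)\,ds$. Also, $\mu^v_t(z)/\eps$ is a sum of independent
indicators. Hence, for all $t$ and $\eps$,
\begin{equation}\label{eq:moments}
E\mu^v_t(z)\le F_v(z)+\eps,\qquad
\Var\mu^v_t(z)\le\eps\,(F_v(z)+\eps),
\end{equation}
and
\begin{equation}\label{eq:lln}
E|\mu^v_t(z)-F_v(z)|\to0 .
\end{equation}
The increasing function $v+F_v(v)=(e^{\theta v}-1)/\theta$ takes the value $1$
at $v_0=\theta^{-1}\log(1+\theta)<1$. We write $F=F_{v_0}$.

\medskip\noindent\emph{Step 2: the lower bound.}
Fix $v\in(0,v_0)$, and let $m=F_v(v)$ and $n=\lfloor(1-v)/\eps\rfloor-1$. As
$\eps n\to1-v>m$, we may assume that $\eps n>m+\eps$.

We will construct a second family of processes, called \emph{ghosts}. Ghost $k$
starts from $0$ at time $kh$, solves \eqref{eq:sde} with a noise specified
below, and is alive until it hits $v$. It is \emph{rejected} if at least $n$ of
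the ghosts $1,\dots,k-1$ are alive at time $kh$, and \emph{admitted} otherwise.
Thus at most $n$ admitted ghosts are alive at any time. We will maintain the
following property.
\begin{itemize}
\item[(H)] Every living admitted ghost has a \emph{host}, which is a living
point located at or below it. Different ghosts have different hosts.
\end{itemize}
While its host is point $j$, a ghost is driven by $B^j$. A rejected or dead
ghost has no host, and is driven by an extra independent Brownian motion of its
own. If ghost $k$ is admitted, its first host is point $k$.

By monotonicity, (H) can break down only when a host is killed. Suppose that
this happens at time $s$, and let $N$ be the number of living points just
before the killing (a birth at time $s$ is dealt with first). The host is at
the barrier and its ghost is at or below $v$, so \eqref{eq:barrier} gives
$1-r_s-\eps N\le v$. Therefore
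\[
N>(1-v)/\eps-1\ge n ,
\]
and some living point is not a host. Any such point lies at or below the
barrier, and so at or below the ghost. We make the one with the smallest label
the new host, which restores (H). A bounded time interval contains finitely
many births and deaths, so this defines the ghosts for all times.

The assignment of noises is adapted and piecewise constant, and no two ghosts
use the same Brownian motion at the same time. The processes driving the ghosts
are therefore orthogonal continuous martingales with unit variance rate. By
L\'evy's theorem they are independent Brownian motions, so the family of ghosts
has the same law as $(Z^k)_{k\ge1}$. Let $\nu_t(z)$ be $\eps$ times the number
of living ghosts in $[0,z]$, and let $R_t$ be $\eps$ times the number of living
rejected ghosts. Then $\nu_t(z)$ has the law of $\mu^v_t(z)$, and by (H),
\begin{equation}\label{eq:compare}
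\mu_t(z)\ge\nu_t(z)-R_t .
\end{equation}

By \eqref{eq:moments} and Chebyshev's inequality, for every $k$,
\[
P(\text{ghost $k$ is rejected})\le P(\nu_{kh}(v)\ge\eps n)
\le q:=\frac{\eps(m+\eps)}{(\eps n-m-\eps)^2}.
\]
The rejection of ghost $k$ is determined by the paths of the earlier ghosts, so
it is independent of the path of ghost $k$. Summing over $k$, we obtain
$ER_t\le q\,E\nu_t(v)\le q(m+\eps)$, which tends to $0$ with $\eps$, uniformly
in $t$. Now \eqref{eq:lln} and \eqref{eq:compare} give
$\limsup E(F(z)-\mu_t(z))^+\le F(z)-F_v(z)$. Letting $v\uparrow v_0$,
\begin{equation}\label{eq:lower}
E\bigl(F(z)-\mu_t(z)\bigr)^+\to0,\qquad 0<z\le1 .
\end{equation}

\medskip\noindent\emph{Step 3: the upper bound.}
We have $\beta_t\le1-\mu_t(1)$ and $v_0=1-F(1)$, so \eqref{eq:lower} implies
that $E(\beta_t-v_0)^+\to0$. Fix $w\in(v_0,1)$ and $T>0$, and let $A_t$ be the
event that $\beta_s\ge w$ for some $s\in[t-T,t]$. Put $\delta=(w-v_0)/(2a)$.
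Since $\beta_s+as$ is nondecreasing, on $A_t$ we have
$\beta_{t-i\delta}\ge(w+v_0)/2$ for some integer $0\le i\le T/\delta$. The
number of these integers is fixed, so $P(A_t)\to0$.

Outside $A_t$, a living point of age at most $T$ has never reached $w$. No
living point has ever reached $1$. Hence
\[
\mu_t(z)\le\mu^w_t(z)+\bone_{A_t}
+\eps\,\#\{k:\ t-kh>T,\ Z^k<1\text{ on }[kh,t]\}.
\]
The last term has mean at most $\eps+a\int_T^\infty P(\tau_1>s)\,ds$. By
\eqref{eq:lln},
\[
\limsup E\bigl(\mu_t(z)-F(z)\bigr)^+
\le F_w(z)-F(z)+a\int_T^\infty P(\tau_1>s)\,ds .
\]
Let $T\to\infty$ and $w\downarrow v_0$. Together with \eqref{eq:lower}, this
shows that
\begin{equation}\label{eq:points}
E|\mu_t(z)-F(z)|\to0,\qquad 0<z\le1 .
\end{equation}

\medskip\noindent\emph{Step 4: back to rods.}
The map
\[
z\mapsto x=z+F(z)=\bigl(1+\theta-e^{\theta(v_0-z)}\bigr)/\theta
\]
is an increasing bijection from $[0,v_0]$ to $[0,1]$, and
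$dx/dz=e^{\theta(v_0-z)}=1+\theta(1-x)$. Thus $1-dz/dx=\rho(x)$, and
$F(z)=x-z=\int_0^x\rho(y)\,dy$. As in \eqref{eq:expand}, we have
$M_t(r_t+z+\mu_t(z))=\mu_t(z)$. Since $M_t$ is $1$-Lipschitz,
\[
|M_t(x)-F(z)|\le\eps+2\,|\mu_t(z)-F(z)| .
\]
So \eqref{eq:goal} follows from \eqref{eq:points}.
\end{proof}

\section{Discussion}
\label{sec:disc}

\begin{remark}
The comparison system of Step~1, its Green function and the level $v_0$ come
from \citet{BPS}. That paper expands the comparison system into a second family
of rods, estimates their density through a chain of auxiliary levels, and
describes the upper bound as analogous to the lower one. Here the upper bound
is deduced from the lower one by an inclusion of sets, and the passage to rods
is made once, through \eqref{eq:expand}.
\end{remark}

\begin{remark}
In the original proof the auxiliary rods must stay away from $1$ during a whole
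time interval $[0,t_1]$, and $\eps_0$ is reduced after $t_1$ has been chosen. A
further argument is then needed to make $\eps_0$ independent of time, as the
theorem asserts. In Step~2 this is achieved by rejecting ghosts, as customers
are turned away in Erlang's loss system. An overflow costs only the ghosts that
arrive while it lasts, and the coupling never fails.
\end{remark}

\begin{remark}
The proof gives slightly more than Theorem~\ref{th:main}. By \eqref{eq:goal},
$\bd_t([x_1,x_2])$ converges in $L^1$ to the average of $\rho$ over
$[x_1,x_2]$. Moreover, the interval need not be empty at time $0$. Suppose that
we start with $N_0$ points in $[0,1-\eps N_0)$ and define the barrier by
\eqref{eq:barrier}. In Step~2 these points are simply additional candidates for
hosts. In Step~3, by monotonicity, they add at most $P(\tau_1>t)$ to the mean
of the last term. So \eqref{eq:goal} holds uniformly over initial
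configurations.
\end{remark}

\end{document}
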